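# Many-body diffusion from dephasing of a non-conserved total momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dephasing of the total momentum is known to add a universal term to the diffusion constant, provided that the Hamiltonian conserves momentum and already diffuses without noise. We remove both conditions for interacting lattice fermions in $d\ge3$. The noise is spatially uniform and does not damp the particle current. We nevertheless prove that transport is diffusive at every nonzero dephasing rate and interaction strength, with an explicit lower bound on the diffusion constant that is attained at strong dephasing. When the interaction is small compared with the dephasing, the density correlation approaches the heat kernel uniformly in time, even for a single realization of the noise. For the Hubbard model we obtain the strong-dephasing diffusion constant in closed form.

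***Introduction –*** Proving that an interacting quantum system diffuses is difficult [1], and most controlled results rely on noise that acts independently at each site or bond. Such noise gives exact diffusion constants for free fermions [2,3] and bounds for interacting chains [4,5]. Most recently, Zhou and Noronha [6] bounded the Green–Kubo integral of an interacting chain with incoherent hopping and computed its first interaction correction. Their bound uses the fact that the noise damps the current directly.

Hippert, Landi and Noronha [7] considered a much weaker environment, which dephases only the total momentum $\mathbf P$, at a rate $\sigma^2$. They found an exact Fick term with coefficient $D_{\rm deph}=\sigma^2/2$ (we set $\hbar=1$), and the rule $D=D_{\rm uni}+D_{\rm deph}$ in linear response. This rule assumes that $[H,\mathbf P]=0$ and that the noiseless constant $D_{\rm uni}$ is finite. Under the first assumption the noisy propagator is $e^{-i\sigma\mathbf W(t)\cdot\mathbf P}e^{-iHt}$, with $\mathbf W$ a Brownian motion. Each realization is then a rigid displacement of the noiseless solution, so the noise cannot turn ballistic transport into diffusion.

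In this Letter we show that it can do so once the interactions break momentum conservation, as they do on a lattice. The Fick term and its additivity survive. The remaining contribution to $D$ is now proved to be finite and positive, and we compute it exactly in two limits. We know of no earlier proof of diffusion at finite density under spatially uniform noise.

Our method adapts the corrector estimates of Kipnis and Varadhan [8] and the decomposition by degree used by Landim and Yau for exclusion processes in $d\ge3$ [9]. Related test-function bounds exist for classical chains with local noise [10]. The new ingredient is a resonance estimate that replaces local damping. Complete proofs are in the Supplemental Material.

***Momentum dephasing on a lattice –*** Consider fermions $c_{x\alpha}$ with $N_f$ flavors on a periodic cubic lattice of side $L$, with
$$H=H_0+gV,\qquad H_0=\sum_{p,\alpha}\varepsilon(p)c^\dagger_{p\alpha}c_{p\alpha},\qquad V=\frac12\sum_{x,y}v(x-y)\,n_xn_y .\tag{1}$$
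Here $n_x=\sum_\alpha c^\dagger_{x\alpha}c_{x\alpha}$. The band $\varepsilon$ is any real trigonometric polynomial whose $d$ partial derivatives are linearly independent. The potential $v$ is real, even and of finite range. We require $v(r)\neq0$ for some $r\ne0$, or else $v(0)\ne0$ and $N_f\ge2$.

Lattice momentum is an angle, so we dephase its two quadratures. Let $Q_1,\dots,Q_{2d}$ be the operators $\sum_{p,\alpha}\sin p_\mu\,c^\dagger_{p\alpha}c_{p\alpha}$ and $\sum_{p,\alpha}\cos p_\mu\,c^\dagger_{p\alpha}c_{p\alpha}$. The master equation is
$$\dot\rho=-i[H,\rho]-\gamma\sum_a[Q_a,[Q_a,\rho]],\qquad\gamma=\sigma^2/2 .\tag{2}$$
In the formal continuum limit the cosine terms drop out and the dissipator becomes that of Ref. [7]. On the lattice, however, $[H,Q_a]\neq0$.

Equation (2) is the noise average of the unitary evolution $U_t$ generated by $H+\sigma\sum_a\xi_a(t)Q_a$, with independent white noises $\xi_a$. Every realization is translation invariant. Noise of this type arises from intensity fluctuations of an optical lattice [11].

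Observables evolve with $\mathcal L=A-S$, where $A=i[H,\cdot\,]$ and $S=\gamma\sum_a[Q_a,[Q_a,\cdot\,]]$. For $n_k=\sum_xe^{ik\cdot x}n_x$ one has
$$Sn_k=\gamma\tilde k^2n_k,\qquad\tilde k^2=\sum_\mu4\sin^2(k_\mu/2).\tag{3}$$
The Fick term of Ref. [7] therefore holds in every state, with the same coefficient $D_{\rm deph}=\gamma$.

***Additivity and diffusion at all couplings –*** We study linear response about the stationary infinite-temperature state $\rho_{\rm eq}$ with any filling $\bar n\in(0,1)$ per flavor. With $\chi=\bar n(1-\bar n)$, define
$$\langle X,Y\rangle=\frac{\operatorname{tr}(\rho_{\rm eq}X^\dagger Y)}{N_f\chi L^d},\qquad C(k,t)=\langle n_k,e^{t\mathcal L}n_k\rangle .\tag{4}$$
The function $C$ describes the relaxation of a weak density wave, and $C(k,0)=1$. Throughout, $k$ is a nonzero allowed wave vector and $L$ is otherwise arbitrary. The limit $k\to0$ thus covers both the infinite system and the longest wave in a finite box.

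Let $\hat k=k/|k|$, and let $j_k$ be the particle current along $\hat k$. The running diffusion constant obeys
$$D(k,t):=\frac{1-\operatorname{Re}C(k,t)}{k^2t}=D_{\rm deph}+\int_0^t\Big(1-\frac{t'}t\Big)\operatorname{Re}\langle j_k,e^{t'\mathcal L}j_k\rangle\,dt'+O\big(|k|(1+t)\big).\tag{5}$$
Additivity therefore persists, but the Kubo integral must be computed with the noise present. Its finiteness is the main issue. The total current commutes with every $Q_a$, so for $g=0$ transport is ballistic at any $\sigma$.

The answer involves a collision operator. For a function $\phi$ on the Brillouin zone, write
$$\delta\phi=\phi(p)+\phi(p-q-q')-\phi(p-q)-\phi(p-q').$$
With $\hat v(q)=\sum_rv(r)e^{iq\cdot r}$, set
$$s=16\sum_\mu\sin^2\frac{q_\mu}2\sin^2\frac{q'_\mu}2,\qquad\mathcal W=\frac\chi4\Big[N_f\big(\hat v(q)^2+\hat v(q')^2\big)-2\hat v(q)\hat v(q')\Big].$$
For $\theta\ge0$, define the operator $\mathcal M_\theta$ and the matrix $K_\theta$ by
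$$\int\bar\phi\,\mathcal M_\theta\phi=\int_{p,q,q'}\frac{\mathcal W\,s\,|\delta\phi|^2}{s^2+\theta^2(\delta\varepsilon)^2},\qquad(K_\theta)_{\mu\nu}=\int\partial_\mu\varepsilon\;\mathcal M_\theta^{-1}\partial_\nu\varepsilon .\tag{6}$$
All momentum integrals are normalized. For $d\ge3$, $K_\theta$ is finite and positive definite (Lemma 3).

**Theorem 1.** *Let $d\ge3$, $\sigma>0$ and $g\ne0$.*

*(a) There is a constant $c$, independent of $L$, $k$ and $t$, such that*
$$1-\operatorname{Re}C(k,t)\le c\,k^2(1+t),\qquad\int_0^\infty|C(k,t)|^2dt\le\frac1{2\gamma\tilde k^2}.\tag{7}$$

*(b) Let $k\to0$ and $t\to\infty$, with $k^2t\to0$ and $\hat k$ converging. For every $\eta>0$, each limit point $D$ of $D(k,t)$ satisfies*
$$\frac{\gamma}{g^2}\,\hat k\cdot K_0\hat k\;\le\;D-D_{\rm deph}\;\le\;(1+\eta)\frac{\gamma}{g^2}\,\hat k\cdot K_0\hat k+c_\eta\frac{1+g^2}{\gamma g^2},\tag{8}$$
*where $c_\eta$ does not depend on $\sigma$ or $g$.*

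Part (a) says that a density wave lives for a time of order $k^{-2}$. Part (b) includes the usual Kubo limit, in which $k\to0$ before $t\to\infty$. Its two bounds have the same leading term as $\sigma\to\infty$.

***Emergence of the diffusion equation –*** We can also follow the entire relaxation, without averaging over the noise. Let $C_\xi(k,t)=\langle n_k,U_t^\dagger n_kU_t\rangle$, so that $\mathbb E\,C_\xi=C$.

**Theorem 2.** *Let $d\ge3$, and vary $\sigma>0$ and $g\neq0$ so that $g/\gamma\to0$ and $1/\gamma\to\theta\in[0,\infty)$. Put $\mathsf D=D_{\rm deph}(\mathbb 1+K_\theta/g^2)$. Then, along this limit,*
$$\limsup_{k\to0}\ \sup_{t\ge0}\ \mathbb E\,\big|C_\xi(k,t)-e^{-k\cdot\mathsf Dk\,t}\big|^2\longrightarrow0 .\tag{9}$$

This covers weak interaction at any fixed noise strength, and strong dephasing at any fixed interaction. The hydrodynamic limit is taken first, at fixed couplings. That order distinguishes Eq. (9) from results on the kinetic time scale, such as those for noisy harmonic lattices [12] or the closed Fermi gas [13].

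***Interpretation –*** The current relaxes only through collisions. A collision creates a coherence between different values of the $Q_a$, which the noise damps at the rate $\gamma s$. The energy-conserving delta function of the golden rule is thus broadened into the Lorentzian in Eq. (6), with $\theta=1/\gamma$. Collisions with $s\approx0$ escape the noise, but for $d\ge3$ they are rare enough that $1/s$ is integrable.

Strong dephasing slows the collisions to a rate of order $g^2/\gamma$, by the Zeno effect [14]. The current then lives longer, and its contribution to $D$ grows in proportion to $\gamma$. The lower bound in Eq. (8) has the form of a memory-matrix bound [15], and here it holds at all couplings.

***The Hubbard model –*** Take $N_f=2$, $\varepsilon=-2J\sum_\mu\cos p_\mu$, $v(r)=\delta_{r,0}$ and $g=U$. Then $\mathcal W=\chi/2$. Since
$$\delta e^{ip\cdot r}=e^{ip\cdot r}(1-e^{-iq\cdot r})(1-e^{-iq'\cdot r}),\tag{10}$$
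the operator $\mathcal M_0$ is diagonal in Fourier modes. For $r$ a unit lattice vector, the squared modulus of (10) is one of the $d$ terms of $s$. By cubic symmetry the eigenvalue is $\chi/(2d)$. Using $\int(\partial_\mu\varepsilon)^2=2J^2$, we obtain
$$D\ \ge\ \frac{\sigma^2}2\left(1+\frac{4dJ^2}{\chi U^2}\right)\tag{11}$$
for all $\sigma>0$ and $U\neq0$. The ratio of the two sides tends to one as $\sigma\to\infty$. At half filling in three dimensions the bracket equals $1+48J^2/U^2$.

In the setting of Ref. [7], strong dephasing leaves only the Fick term. For bond-by-bond noise the coherent part is likewise at most of order $J^2/\gamma$ [6]. Equation (11) shows that with uniform noise on a lattice it remains a finite fraction of $D$.

***Discussion –*** Dephasing of the total lattice momentum, together with any nontrivial finite-range density interaction, is enough to make transport diffusive. No assumption about the noiseless system is needed. In the regime of Theorem 2 the diffusion occurs within individual unitary, translation-invariant evolutions.

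The results have three limitations. Apart from Eq. (3), they concern linear response at infinite temperature. They require $d\ge3$, because $1/s$ is not integrable in lower dimensions. Finally, at fixed $\sigma$ and $g$ we confine the limit points of $D(k,t)$ to the interval (8), but we do not prove that there is only one.

---

# Supplemental Material

Section S.1 sets up the operator space. Sections S.2 and S.3 treat resonances and collisions, and Secs. S.4 and S.5 prove the two theorems.

## S.1. Operator space

We use the inner product (4) on number-conserving operators. These commute with $\rho_{\rm eq}$. Hence $A$, $A_V=i[V,\cdot\,]$ and $A_a=i[Q_a,\cdot\,]$ are anti-Hermitian, $S=-\gamma\sum_aA_a^2\ge0$, and $e^{t\mathcal L}$ is a contraction. All operators to which we apply these maps are invariant under flavor rotations.

*Degree.* Fix an orthonormal one-particle basis and two sets $\Lambda,\Lambda'$ of $m$ modes each. The monomials
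$$\prod_{i\in\Lambda\setminus\Lambda'}c_i^\dagger\prod_{i\in\Lambda'\setminus\Lambda}c_i\prod_{i\in\Lambda\cap\Lambda'}(c_i^\dagger c_i-\bar n)$$
are mutually orthogonal, and each has $\operatorname{tr}(\rho_{\rm eq}X^\dagger X)=\chi^m$. We say that they span the operators of *degree* $m$. This space is the orthogonal complement of the polynomials with fewer than $m$ pairs $c^\dagger c$ among those with at most $m$ pairs. It is therefore independent of the basis, and its coefficients transform like those of ordinary monomials.

A plane-wave monomial that creates momenta $p_i$ and annihilates momenta $p'_i$ is an eigenvector of $i[H_0,\cdot\,]$ and of $S$. The eigenvalues are $i\Omega$ and $\gamma s$, where
$$\Omega=\sum_i\big(\varepsilon(p_i)-\varepsilon(p_i')\big),\qquad s=\sum_\mu|\Delta_\mu|^2,\qquad\Delta_\mu=\sum_i\big(e^{ip_{i\mu}}-e^{ip'_{i\mu}}\big).$$
For $m=2$ and zero total momentum, put $(p_1,p_2;p_1',p_2')=(p,\,p-q-q';\,p-q,\,p-q')$. Then $\Omega=\delta\varepsilon$, and $s$ agrees with the main text.

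The map $A_V$ raises the degree by at most one. Anti-Hermiticity then gives $A_V=A_++A_0+A_-$, where the three terms change the degree by $+1,0,-1$, and $A_-=-A_+^\dagger$.

*Local operators.* A local operator $X$ is a finite, $L$-independent combination of monomials in the site basis. Let $X_k$ be the sum of its translates with weights $e^{ik\cdot x}$. All the generators preserve locality and commute with $X\mapsto X_k$. Constants drop out because $k\neq0$.

If $X$ has degree $m$, the plane-wave coefficients of $X_k$ are supported on $\sum p_i-\sum p_i'=k$. There they equal $L^{d(1-m)}$ times a trigonometric polynomial that does not depend on $k$ or $L$. Consequently, for any function $f$ of the momenta,
$$\langle X_k,fX_k\rangle=\mathbb E_{m,k}[\mathcal W_Xf].\tag{S.1}$$
Here $\mathcal W_X\ge0$ is a trigonometric polynomial, and $\mathbb E_{m,k}$ is the uniform average over momenta satisfying the constraint.

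Identities written without the subscript $k$ refer to these coefficient functions at $k=0$ and $L=\infty$. If $X=Y$ in this sense, then $\|X_k-Y_k\|=O(|k|)$. When all components of $X$ have degree at least two, we put
$$\|X\|_*^2=\langle X,s^{-1}X\rangle .$$

*Degree one.* These vectors are $[\phi]_k=\sum_{p,\alpha}\phi(p)c^\dagger_{p+k,\alpha}c_{p\alpha}$, with squared norm $L^{-d}\sum_p|\phi|^2$. At $k=0$ we identify $[\phi]$ with $\phi$. Write $\kappa=|k|$, $n=n_k=[1]_k$, $j=\hat k\cdot\nabla\varepsilon$ and $j_k=[j]_k$. Since $V$ commutes with $n$,
$$An=i[\varepsilon(p+k)-\varepsilon(p)]_k=i\kappa j_k+O(\kappa^2),\qquad\langle n,An\rangle=0,\qquad S[\phi]_k=\gamma\tilde k^2[\phi]_k .\tag{S.2}$$
Thus $\dot C(0)=-\gamma\tilde k^2$ and $\ddot C=\langle\mathcal L^\dagger n,e^{t\mathcal L}\mathcal Ln\rangle=-\kappa^2\langle j_k,e^{t\mathcal L}j_k\rangle+O(\kappa^3)$. Integrating twice gives Eq. (5).

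*Conventions.* The limit $\kappa\to0$ is taken at fixed $\sigma$ and $g$, and it forces $L\ge2\pi/\kappa\to\infty$. By compactness we may assume that $\hat k$ converges. Each auxiliary operator below is a combination of finitely many fixed local operators with coefficients polynomial in $\hat k$, so the estimates are uniform in direction.

## S.2. Resonances

**Lemma 1.** *For $m\ge2$, $\lambda\in\mathbb C$ and $\delta>0$,*
$$\mathbb P_{m,k}\big(|\Delta_\mu-\lambda|^2\le\delta\big)\le c\,(\delta^{2/5}+L^{-1}).\tag{S.3}$$
*If $d\ge3$ and $X$ is local with degrees at least two, then $\|X\|_*<\infty$. Moreover, as $\kappa\to0$,*
$$X_k=S^{1/2}h+z,\qquad\|z\|=o(\kappa),\qquad\limsup\|h\|^2\le\|X\|_*^2/\gamma,\tag{S.4}$$
*where $h$ has degrees at least two.*

*Proof.* For $\omega\in\mathbb C$ and $x\in\mathbb Z_L$, let $G_\omega(x)=L^{-1}\sum_p\exp\big(ipx+i\operatorname{Re}(\bar\omega e^{ip})\big)$, summed over the one-dimensional momentum grid. Writing the momentum constraint as a sum over $x$ gives
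$$\mathbb E_{m,k}\,e^{i\operatorname{Re}(\bar\omega\Delta_\mu)}=\sum_xe^{-ik_\mu x}|G_\omega(x)|^{2m}.$$
Because $|G_\omega|\le1$, the modulus is at most $\sum_x|G_\omega|^4$, which is the value for $m=2$ and $k=0$. A Gaussian is a positive superposition of plane waves, so
$$\mathbb E_{m,k}\,e^{-|\Delta_\mu-\lambda|^2/\delta}\le\mathbb E_{2,0}\,e^{-|\Delta_\mu|^2/\delta}.$$

On the right, $|\Delta_\mu|=4|\sin(q/2)\sin(q'/2)|$, with $q$ and $q'$ independent and uniform on the grid. The event that one of them vanishes has probability at most $2/L$. Off this event we use $e^{-y}\le y^{-2/5}$ and $L^{-1}\sum_{q\ne0}|\sin(q/2)|^{-4/5}\le c$. This proves (S.3).

The $\Delta_\mu$ are independent, since the constraint acts on each coordinate separately. Using three of them,
$$\mathbb P_{m,k}(s\le\delta)\le c(\delta^{6/5}+L^{-3})\le c'\delta^{6/5}\qquad\text{for }\kappa^2\le\delta\le1 .\tag{S.5}$$
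The first inequality also holds at $k=0$ and $L=\infty$. There it shows that $1/s$ is integrable, so $\|X\|_*<\infty$.

Let $z$ be the part of $X_k$ with $s\le\kappa^2$, and let $h=S^{-1/2}(X_k-z)$. By (S.1) and (S.5), $\|z\|^2\le c\kappa^{12/5}$. A dyadic sum shows that the region $\kappa^2<s\le\delta$ contributes at most $c\delta^{1/5}$ to $\gamma\|h\|^2$. The rest is bounded, in each degree, by $\mathbb E_{m,k}[\mathcal W_X/\max(s,\delta)]$. These are Riemann sums of continuous functions, and their limits add up to at most $\|X\|_*^2$. Now let $\delta\to0$. ∎

## S.3. Collisions

**Lemma 2.** *The vector $A_V[\phi]_k$ has degree two. At $k=0$ one has $A_-A_+\phi=-\nu\phi$, where $\nu$ multiplies the Fourier coefficient $\phi_r$ by a number $\nu(r)$, with $\nu(0)=0$ and $\inf_{r\neq0}\nu(r)>0$. In particular, if $y$ is a trigonometric polynomial of zero mean, then the local operator $X=-A_+\nu^{-1}y$ solves $A_-X=y$.*

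*Proof.* For $x\ne y$,
$$A_V(c^\dagger_{y\alpha}c_{x\alpha})=i\,c^\dagger_{y\alpha}c_{x\alpha}{\sum_{x',\alpha'}}'\big(v(x'-y)-v(x'-x)\big)\big(c^\dagger_{x'\alpha'}c_{x'\alpha'}-\bar n\big),$$
where the prime omits the modes $(x,\alpha)$ and $(y,\alpha)$. We were free to subtract $\bar n$ because $v$ is even, which makes the coefficients sum to zero. All terms are distinct monomials of degree two. Hence $A_+^\dagger A_+$ is diagonal in $r=y-x$, with eigenvalue
$$\nu(r)=\chi{\sum_{x',\alpha'}}'\big(v(x'-r)-v(x')\big)^2 .$$

Suppose that $v$ has support away from the origin. Choose $r_0\ne0$ in that support maximizing $r_0\cdot r$, so that $r_0\cdot r\ge0$. The site $x'=r_0+r$ differs from $0$ and $r$, and $v(x')=0$. It therefore contributes at least $\chi v(r_0)^2>0$. If $v$ is purely on-site, then $\nu(r)=2\chi(N_f-1)v(0)^2>0$. In both cases $\nu(r)$ is constant for large $|r|$, so the infimum is positive. ∎

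Put $B_\theta=s-i\theta\Omega$.

**Lemma 3.** *For $d\ge3$, $\mathcal M_\theta$ is bounded and has a bounded inverse on the zero-mean functions in $L^2$. For every $\eta>0$ there are a real, zero-mean trigonometric polynomial $\phi$ and a local operator $F$ of degree two, both linear in $\hat k$, such that*
$$A_-F=-j,\qquad\|\phi-\mathcal M_\theta^{-1}j\|\le\eta,\qquad\|A_+\phi-B_\theta F\|_*\le\eta .\tag{S.6}$$

*Proof.* The degree-two part of $V$ has plane-wave coefficients
$$L^{-d}\big[\hat v(q)\delta_{\alpha_1\alpha_1'}\delta_{\alpha_2\alpha_2'}-\hat v(q')\delta_{\alpha_1\alpha_2'}\delta_{\alpha_2\alpha_1'}\big].$$
Each monomial corresponds to four orderings of the indices, and summing the squares over flavors gives $\mathcal W_V=\mathcal W$. The coefficients of $A_+\phi$ are those of $V$ multiplied by $-i\,\delta\phi$. Therefore
$$\langle A_+\psi,fA_+\phi\rangle=\int\mathcal Wf\,\overline{\delta\psi}\,\delta\phi .$$
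Exchanging created and annihilated momenta reverses $\Omega$ and preserves $\mathcal W$, $s$ and $\overline{\delta\psi}\,\delta\phi$. Only the real part of $1/B_\theta$ contributes, and so
$$\langle\psi,\mathcal M_\theta\phi\rangle=\langle A_+\psi,B_\theta^{-1}A_+\phi\rangle .\tag{S.7}$$

At fixed $q,q'$, each of the four momenta is uniformly distributed. Also, $1/s$ is integrable and depends only on $q,q'$. Hence $\|A_+\phi\|_*\le c\|\phi\|$, and $\mathcal M_\theta$ is bounded. The Cauchy–Schwarz inequality gives
$$|\langle A_+\psi,X\rangle|\le\langle\psi,\mathcal M_\theta\psi\rangle^{1/2}\,\|B_\theta X\|_* .\tag{S.8}$$
Take $X=A_+\psi$. Since $B_\theta$ is bounded, Lemma 2 yields $\|\psi\|^2\le c\langle\psi,\mathcal M_\theta\psi\rangle^{1/2}\|\psi\|$ for zero-mean $\psi$. This proves invertibility.

It suffices to construct $\phi$ and $F$ for each $j=\partial_\mu\varepsilon$. Choose $\phi$ within $\eta'$ of $\mathcal M_\theta^{-1}j$. The measure with density $|B_\theta|^2/s$ is finite, and $1/B_\theta$ is square integrable with respect to it. We can therefore approximate $1/B_\theta$ by a trigonometric polynomial $f$, symmetric in the created momenta and in the annihilated momenta, so closely that the local operator $F'=fA_+\phi$ satisfies $\|A_+\phi-B_\theta F'\|_*\le\eta'$.

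By (S.7) and (S.8), $\|A_-F'+\mathcal M_\theta\phi\|\le c\eta'$. Thus $y=A_-F'+j$ is a zero-mean trigonometric polynomial with $\|y\|\le c\eta'$. The operator $F=F'+A_+\nu^{-1}y$ obeys $A_-F=-j$ exactly, and $\|B_\theta(F-F')\|_*\le c\eta'$. Taking $\eta'$ small gives (S.6). ∎

## S.4. Proof of Theorem 1

Let $u(t)=e^{t\mathcal L^\dagger}n$, so that $C=\langle u,n\rangle$. Define $I=1-\operatorname{Re}C$ and $\mathcal E(t)=\int_0^t\langle u,Su\rangle\,dt'$. Since $\|u\|^2=1-2\mathcal E$,
$$I=\mathcal E+\tfrac12\|u-n\|^2 .\tag{S.9}$$
Split $\mathcal E=\mathcal E_1+\mathcal E'$ into the contributions of degree one and of higher degrees. If $u_1$ is the degree-one part of $u$, then (S.2) gives
$$\gamma\tilde k^2\int_0^t|C|^2\le\gamma\tilde k^2\int_0^t\|u_1\|^2=\mathcal E_1\le\tfrac12 .$$
This is the second bound in Eq. (7). Below we write $K=\hat k\cdot K_0\hat k$.

*Upper bound.* Take $F$ from Lemma 3 with $\theta=0$, and put $\Psi=n+i\kappa F_k/g$.

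Since $A_-F=-j$, the degree-one part of $A\Psi$ has the form $\kappa^2\zeta$ with $\zeta$ bounded. Moreover $\langle n,\zeta\rangle=0$, because $An$ is orthogonal to both $n$ and $F_k$. The rest of $A\Psi$ is $i\kappa R_k$, with $R=i\Omega F/g+(A_0+A_+)F$. Applying Lemma 1 to $R$ gives
$$\mathcal L\Psi=-\gamma\tilde k^2n+\kappa^2\zeta+\kappa S^{1/2}h+o(\kappa^2).$$
Here $h$ includes the term $-iS^{1/2}F_k/g$. It has degrees at least two, and
$$\limsup\|h\|\le b:=\frac{\sqrt\gamma}{|g|}\langle F,sF\rangle^{1/2}+\frac{\|R\|_*}{\sqrt\gamma}.$$

Insert this into $\langle u(t)-n,\Psi\rangle=\int_0^t\langle u,\mathcal L\Psi\rangle\,dt'$ and use the Cauchy–Schwarz inequality:
$$I\le\gamma\kappa^2t+\kappa\|h\|\sqrt{t\mathcal E'}+c\kappa\|u(t)-n\|+c\kappa^2\!\int_0^t\|u-n\|\,dt'+o(\kappa^2)\,t .\tag{S.10}$$
By (S.9), $\mathcal E'\le I$ and $\|u-n\|\le\min(2,\sqrt{2I})$. Hence $I\le c\kappa^2t+c\kappa\sqrt{(1+t)I}$, which implies $I\le c\kappa^2(1+t)$ for small $\kappa$. For larger $\kappa$ this is trivial, since $I\le2$. Part (a) is proved.

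In the limit of part (b) we now know that
$$\sup_{t'\le t}\|u(t')-n\|=O(\kappa\sqrt t)=o(1),\qquad\mathcal E_1=\gamma\kappa^2t\,(1+o(1)).\tag{S.11}$$
The last three terms of (S.10) are then $o(\kappa^2t)$. Put $y=I/(\kappa^2t)-\gamma$. Since $\mathcal E'\le I-\mathcal E_1$, we obtain $y\le b\sqrt{y+o(1)}+o(1)$, so $\limsup y\le b^2$.

By (S.6),
$$\langle F,sF\rangle=\|sF\|_*^2\le(\|A_+\phi\|_*+\eta)^2=K+O(\eta).$$
Also $\|R\|_*^2\le c_\eta(1+g^2)/g^2$, because $F$ does not depend on $\gamma$ or $g$. Expanding $b^2$ with Young's inequality and renaming $\eta$ gives the upper bound in Eq. (8).

*Lower bound.* By Eq. (10), $\phi=\mathcal M_0^{-1}j$ is a trigonometric polynomial. It satisfies $\int j\phi=\|A_+\phi\|_*^2=K$. By Lemma 2 and (S.2),
$$\mathcal L[\phi]_k=g(A_+\phi)_k+i\kappa[j\phi]_k+O(\kappa^2).$$
Pair this with $u$ and integrate over time. The left side becomes $\langle u(t)-n,[\phi]_k\rangle=O(\kappa\sqrt t)=o(\kappa t)$. By (S.11), $\langle u,[j\phi]_k\rangle=K+o(1)$. Applying Lemma 1 to $A_+\phi$, we find
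$$\kappa t\,(K+o(1))=\Big|g\int_0^t\langle u,(A_+\phi)_k\rangle\,dt'\Big|\le|g|\sqrt{t\mathcal E'}\,\big(\sqrt{K/\gamma}+o(1)\big)+o(\kappa t).$$
Thus $\mathcal E'\ge\kappa^2t\,(\gamma K/g^2-o(1))$. Together with $I\ge\mathcal E_1+\mathcal E'$ and (S.11), this proves the lower bound. ∎

## S.5. Proof of Theorem 2

The map $\mathcal U_tX=U_t^\dagger XU_t$ is unitary on the operator space. It satisfies the Itô equation
$$d\mathcal U_t=\mathcal U_t\Big(\mathcal L\,dt+\sigma\sum_aA_a\,dW_a\Big).$$
Let $u_\xi=\mathcal U_t^\dagger n$, so that $C_\xi=\langle u_\xi,n\rangle$, and let $\varrho(t)=\mathbb E|u_\xi\rangle\langle u_\xi|$. For $D>0$ put
$$w(t')=e^{-D\kappa^2(t-t')},\qquad\overline f=\kappa^2\int_0^tw^2f\,dt' .$$
Uniformly in $t$, one has $\overline1\le1/(2D)$, $\ \overline{|f|}\le c\kappa\|f\|_{L^2}$ and $|\overline{df/dt'}|\le c\kappa^2\sup|f|$.

**Lemma 4.** *Let $Y$ be local, with a degree-one part of zero mean. Then $\sup_t\overline{\langle Y_k,\varrho Y_k\rangle}\to0$ as $\kappa\to0$.*

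*Proof.* Since $\langle Y,\varrho Y\rangle^{1/2}$ is a seminorm, we may treat each degree separately. Itô's formula gives
$$\dot\varrho=-[A,\varrho]+\gamma\sum_a[A_a,[A_a,\varrho]].$$
Let $N^2=\sum_a\|[A_a,\varrho]\|_{\rm HS}^2$. Then $\frac d{dt}\|\varrho\|^2_{\rm HS}=-2\gamma N^2$, so $\int_0^\infty N^2dt\le1/(2\gamma)$.

First let $Y$ have degree at least two. Expand $\langle Y_k,\varrho Y_k\rangle$ as a double sum over plane-wave monomials. Split the sum according to whether the two values of $\Delta_1$ differ by at most $\sqrt\delta$. For the close pairs use (S.3) and $\|\varrho\|_{\rm HS}\le1$. For the others use the definition of $N$. The Cauchy–Schwarz inequality gives
$$\langle Y_k,\varrho Y_k\rangle\le c\,(\delta^{2/5}+L^{-1})^{1/2}+c\,\delta^{-1/2}N .$$
Since $\overline N=O(\kappa)$, the claim follows by letting $\kappa\to0$ and then $\delta\to0$.

Now let $Y$ have degree one. Lemma 2 provides a local $X$ of degree two with $gA_-X=Y$. We have
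$$\frac d{dt}\langle X_k,\varrho Y_k\rangle=\langle\mathcal LX_k,\varrho Y_k\rangle+\langle X_k,\varrho\mathcal LY_k\rangle+2\gamma\sum_a\langle A_aX_k,\varrho A_aY_k\rangle .$$
The right side equals $\langle Y_k,\varrho Y_k\rangle+O(\kappa)$, plus terms whose left entry $Z_k$ is local of degree at least two. Each such term is at most $c\langle Z_k,\varrho Z_k\rangle^{1/2}$, so its weighted average vanishes by the first case. The weighted average of the left side is $O(\kappa^2)$. ∎

*Step 1: an approximate eigenvector.* Take $\phi$ and $F$ from Lemma 3, and let $\psi=\gamma\phi/g^2+F/g$. At $k=0$,
$$\mathcal L\psi=-j+R,\qquad R=\frac\gamma g\big(A_+\phi-B_{1/\gamma}F\big)+(A_0+A_+)F .\tag{S.12}$$
The degree-one part of $\mathcal L(n+i\kappa\psi_k)$ therefore vanishes to first order in $\kappa$. It equals $\kappa^2[\zeta]_k+O(\kappa^3)$ for a trigonometric polynomial $\zeta$. Pairing with $n$ and using (S.2), we find that the mean of $\zeta$ is $-D_\eta$, where
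$$D_\eta=\gamma\Big(1+g^{-2}\!\int j\phi\Big).$$

By Lemma 2 there is a local $F_2$ of degree two with $gA_-F_2=-(\zeta+D_\eta)$. Put $\Psi=n+i\kappa\psi_k+\kappa^2(F_2)_k$. Applying Lemma 1 to the terms of higher degree gives
$$\mathcal L\Psi=-D_\eta\kappa^2\Psi+\kappa S^{1/2}h+z,\qquad\|z\|=o(\kappa^2),\qquad\limsup\|h\|^2\le\|R\|_*^2/\gamma .\tag{S.13}$$
In addition, $A_a\Psi=\kappa Y^a_k+O(\kappa^2)$ with $Y^a$ local. The degree-one part of $Y^a$ is proportional to a derivative of $\sin p_\mu$ or $\cos p_\mu$, so it has zero mean.

*Step 2: the error terms.* Let $\Phi(t)=\langle u_\xi(t),\Psi\rangle=C_\xi+O(\kappa)$, and use $D=D_\eta$ in the weight $w$. Itô's formula and (S.13) give
$$\Phi(t)-e^{-D_\eta\kappa^2t}\Phi(0)=\int_0^tw\,\langle u_\xi,\kappa S^{1/2}h+z\rangle\,dt'+\sigma\sum_a\int_0^tw\,\langle u_\xi,A_a\Psi\rangle\,dW_a .$$
The term containing $z$ is at most $\|z\|/(D_\eta\kappa^2)=o(1)$. By the Itô isometry and Lemma 4, the stochastic integral tends to zero in mean square. Both estimates are uniform in $t$.

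For the remaining term put $\beta=\kappa S^{1/2}h$. Its mean square is at most
$$\Gamma:=\mathbb E\Big\|\int_0^tw\,\mathcal U_{t'}\beta\,dt'\Big\|^2=2\operatorname{Re}\int_0^tw\,\langle\beta,\pi\rangle\,dt',$$
where $\dot\pi=\mathcal L\pi+w\beta$ and $\pi(0)=0$. The equality uses $\mathbb E\langle\mathcal U_{t_1}\beta,\mathcal U_{t_2}\beta\rangle=\langle\beta,e^{(t_2-t_1)\mathcal L}\beta\rangle$ for $t_1<t_2$.

Differentiating $\|\pi\|^2$ shows that $\Gamma\ge2\int_0^t\langle\pi,S\pi\rangle$. The Cauchy–Schwarz inequality then gives $\Gamma\le2\kappa\|h\|\,\|w\|_{L^2}\sqrt{\Gamma/2}$. Since $\|w\|_{L^2}^2\le1/(2D_\eta\kappa^2)$, it follows that $\Gamma\le\|h\|^2/D_\eta$. We have shown that
$$\limsup_{k\to0}\ \sup_{t\ge0}\ \mathbb E\big|C_\xi-e^{-D_\eta\kappa^2t}\big|^2\le\frac{\|R\|_*^2}{\gamma D_\eta}.\tag{S.14}$$

*Step 3: the limit of the couplings.* In this step $c$ is independent of $\gamma$, $g$ and $\eta$. By (S.6), $\int j\phi=\hat k\cdot K_\theta\hat k+O(\eta)$. For small $\eta$ this implies $D_\eta\ge\gamma/(cg^2)$, and that $D_\eta$ differs from $\hat k\cdot\mathsf D\hat k$ by a relative error of at most $c\eta$. The two corresponding exponentials therefore differ by at most $c\eta$ at all times.

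By (S.12), the square root of the right side of (S.14) is at most
$$c\,\|A_+\phi-B_{1/\gamma}F\|_*+c\,\frac{|g|}\gamma\,\|(A_0+A_+)F\|_* .$$
The operators $\phi$ and $F$ are fixed, and all these norms are finite by Lemma 1. As $1/\gamma\to\theta$ and $g/\gamma\to0$, the expression tends to $c\|A_+\phi-B_\theta F\|_*\le c\eta$. Since $\eta$ is arbitrary, Eq. (9) follows. ∎
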